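# Spin-Dependent Spinon Forces and Two-Spin Dynamics in the Haldane-Shastry Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the coordinate wavefunctions and norms of Haldane-Shastry eigenstates with any number of spinons and any spin orientations. The force between two spinons is attractive in the triplet channel and repulsive in the singlet channel. From these wavefunctions we derive the exact ground-state dynamical correlations of every operator $S_i^aS_j^b$, including the spin-exchange structure factor. Only two- and four-spinon states contribute, and both terms are explicit. The square-root threshold divergence survives in the repulsive channel, so it does not require attraction.

---

A flipped spin in a spin-1/2 antiferromagnetic chain breaks up into spinons, which carry spin 1/2 and fractional statistics. They take their simplest form in the Haldane-Shastry model (HSM) [1,2],

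$$H=J\Big(\frac{2\pi}{N}\Big)^2\sum_{i<j}\frac{\mathbf S_i\cdot\mathbf S_j}{|z_i-z_j|^2},\qquad z_j=e^{2\pi ij/N}. \tag{1}$$

Here one flip creates exactly two spinons, and the dynamical spin susceptibility is known in closed form [3]. Bernevig, Giuliano and Laughlin (BGL) [4] found the coordinate wavefunction of two spinons with parallel spins. They read its peak at contact as an attraction, and attributed the square-root divergence of the susceptibility to it. Greiter and Schuricht objected that the spinon scattering matrix is independent of momentum [5].

Other exact dynamical results for the chain concern a single spin operator, for SU($n$) or in a field [6]. Norms of unpolarized eigenstates were recently expressed as Bethe-ansatz determinants [7]. Resonant x-ray scattering, however, probes the bond operator $\mathbf S_i\cdot\mathbf S_{i+1}$, whose dynamics involves singlet and four-spinon states. For the Heisenberg chain its structure factor has been summed numerically over Bethe states [8]. We know of no complete closed form for either chain.

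In this Letter we solve this problem for the HSM. We first show that the wavefunction of any $L$-spinon eigenstate of energy $E$ obeys

$$\Big[-\sum_a\partial_{x_a}^2+\sum_{a<b}\frac{(\pi/N)^2\,(\frac12-P_{ab})}{\sin^2[\pi(x_a-x_b)/N]}\Big]\psi=\Big[\frac{\pi^2L}{4}\Big(1+\frac1{N^2}\Big)-\frac{2(E-E_0)}{J}\Big]\psi , \tag{2}$$

where $P_{ab}$ exchanges spins and $E_0=-J(\pi^2/24)(N+5/N)$. The pair potential is negative for a triplet and positive for a singlet. This is what we mean by attraction and repulsion.

Our main result concerns the operators

$$D=\mathbf S_i\cdot\mathbf S_j-\langle\mathbf S_i\cdot\mathbf S_j\rangle,\qquad V=(\mathbf S_i\times\mathbf S_j)^z,\qquad T=S_i^-S_j^-$$

on the sites $i=x+r/2$ and $j=x-r/2$, with $r\ge1$. They have spin 0, 1 and 2, so their ground-state autocorrelations $C_O=\langle O^\dagger_{x',r'}(t)\,O_{x,r}\rangle$ determine those of all $S^a_iS^b_j$. Let $\varepsilon(q)=Jq(\pi-q)/2$ and

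$$[f]_L=\int_{[0,\pi]^L}\!d^Lq\;\rho_L\,e^{i(x-x')\sum q_a-it\sum\varepsilon(q_a)}f,\qquad \rho_L\propto\frac{\prod_{a<b}|q_a-q_b|}{\prod_a\sqrt{q_a(\pi-q_a)}}, \tag{3}$$

with $\int\rho_L=1$. Put $G=\pi^4r^2r'^2/540$, and let a prime denote evaluation at $r'$. We prove that as $N\to\infty$ through even values,

$$\begin{aligned}
C_D&=\tfrac94\,[B^sB^{s\prime}]_2+\tfrac{G}{8}\Big[\sum_{m=1}^3(c_m-\bar c)(c_m'-\bar c')\Big]_4,\\
C_V&=[B^tB^{t\prime}]_2+\tfrac{G}{18}\Big[\sum_{m=1}^3s_ms_m'\Big]_4,\\
C_T&=G\,[\bar c\,\bar c']_4 .
\end{aligned}\tag{4}$$

The two-spinon amplitudes depend on $\kappa=(q_1+q_2)/2$ and $\delta=|q_1-q_2|/2$:

$$\begin{aligned}
B^{s,t}&=\frac{A^{s,t}(\kappa)-(-1)^rA^{s,t}(\pi-\kappa)}{2\pi r},\\
A^t(\kappa)&=\cos\kappa r+r\sqrt{\kappa^2-\delta^2}\int_\delta^\kappa\frac{\sin pr\;dp}{\sqrt{p^2-\delta^2}},\\
A^s(\kappa)&=\frac1\delta\Big[\kappa\sin\kappa r-r\sqrt{\kappa^2-\delta^2}\int_\delta^\kappa\frac{p\cos pr\;dp}{\sqrt{p^2-\delta^2}}\Big].
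\end{aligned}\tag{5}$$

The four-spinon amplitudes are averages of spherical Bessel functions over a unit vector $\mathbf n\in S^2$:

$$c_m=3\big\langle n_m^2\,j_0(r\Lambda)\big\rangle,\qquad s_m=3k_m\big\langle n_m^2\,j_1(r\Lambda)/\Lambda\big\rangle,\qquad \bar c=\tfrac13\sum_mc_m . \tag{6}$$

Here $\Lambda^2=\sum_mk_m^2n_m^2$ and $k_m=q_1+q_{m+1}-\frac12\sum_aq_a$.

We begin with the states of localized spinons. Take $L\equiv N\pmod 2$, $M=(N-L)/2$ and $K=(N+L)/2$. For $2K$ points $\zeta_i$ carrying spins $\sigma_i=\pm1$, define

$$R=\delta_{\sum\sigma_i,0}\prod_{i\uparrow}\prod_{k\downarrow}\frac1{\zeta_i-\zeta_k},\qquad \Psi^{(L)}(w)=R\,\prod_{a=1}^L(w_a^N-1). \tag{7}$$

In $\Psi^{(L)}$ the points are the $N$ sites and $L$ auxiliary points $w_a=e^{2\pi ix_a/N}$. Each choice of auxiliary spins gives a state of the chain, with a spinon of spin $-\sigma_a/2$ at each $w_a$. The ground state is $\Psi^{(0)}$. Up to a spin-independent factor, $R$ is an SU(2)$_1$ conformal block, and the use of such blocks as chain wavefunctions comes from Ref. [9].

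The function $\Psi^{(L)}$ is rational in $w$, grows at most as $w_a^M$, and is symmetric under simultaneous exchange of auxiliary coordinates and spins. Its only poles are simple ones at $w_a=w_b$, in the singlet channel. For $\sigma_1=\uparrow$, $\sigma_2=\downarrow$ the residue at $w_1=w_2$ is

$$(-1)^{K-1}(w_1^N-1)\prod_{c>2}(w_1-w_c)^{-1}\,\Psi^{(L-2)} .$$

Hence the span $\mathcal V_L$ of the states $\Psi^{(L)}(w)$ contains $\mathcal V_{L-2}$. The $L$-spinon space is the orthogonal complement $\mathcal H_L=\mathcal V_L\ominus\mathcal V_{L-2}$. For $X\in\mathcal H_L$, the amplitude

$$g_X(w)=\langle X|\Psi^{(L)}(w)\rangle$$

has no poles. It lies in the space $\mathcal B$ of exchange-symmetric, spin-valued polynomials of degree at most $M$ in each variable, and it determines $X$. The wavefunction in Eq. (2) is $\psi=g_X\prod_{a<b}|w_a-w_b|^{1/2}\prod_aw_a^{-M/2}$.

The fully polarized case is well known [2,10,11]. With products over the $M$ up sites, the dual Cauchy identity [12] gives

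$$\Psi^{(L)}_{\uparrow\cdots\uparrow}=\pm N^{-M}\prod_{a,i}(w_a-z_i)\prod_{i<k}(z_i-z_k)^2\prod_iz_i=\sum_\lambda p_\lambda(w)\,\Phi_\lambda . \tag{8}$$

The sum runs over $M\ge\lambda_1\ge\dots\ge\lambda_L\ge0$, and $p_\lambda$ is the monic Jack polynomial with $\alpha=2$. The state $\Phi_\lambda$ is a constant times $\prod(z_i-z_k)^2\prod z_i^{L+1}$ times the $\alpha=1/2$ Jack polynomial of the conjugate partition in the $1/z_i$. The $\Phi_\lambda$ are orthogonal eigenstates. With $y_a=\lambda_a+(L-a)/2$ and $\bar y_a=(N-1)/2-y_a$, their energies are

$$E_\lambda=E_0+\frac J2\Big(\frac{2\pi}N\Big)^2\sum_a\Big(y_a\bar y_a+\frac N8\Big). \tag{9}$$

All exponents in $\bar\Phi_\lambda\Phi_\nu$ have modulus at most $N-2$, so lattice sums equal integrals over the torus. The Jack norm and evaluation formulas [12] then give

$$W_\lambda\equiv\|\Phi_\lambda\|^2p_\lambda(1,\dots,1)^2\propto\prod_{a<b}(y_a-y_b)\prod_ah(y_a)h(\bar y_a),\qquad h(y)=\frac{\Gamma(y+\frac12)}{\Gamma(y+1)} . \tag{10}$$

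The sum $Z_L=\sum_\lambda W_\lambda$ is the squared norm of Eq. (8) at $w_a=1$. This is a Morris integral [13], and for even $N$

$$Z_2/Z_0=N^2/2,\qquad Z_4/Z_0=N^4(N^2-1)(N^2-4)/8640 . \tag{11}$$

To go beyond polarized spinons we need an identity for $R$. Fix an up point $i$ and expand in partial fractions,

$$F(\zeta)=\frac{\prod_{k\uparrow,\,k\ne i}(\zeta-\zeta_k)}{\prod_{j\downarrow}(\zeta-\zeta_j)}=\sum_{j\downarrow}\frac{F_j}{\zeta-\zeta_j}.$$

Substitution in Eq. (7) gives $P_{ij}R/R=-F_j/[F(\zeta_i)(\zeta_i-\zeta_j)]$. Therefore

$$\sum_{j\downarrow}P_{ij}R=-R,\qquad\sum_{j\downarrow}\frac{P_{ij}R}{\zeta_i-\zeta_j}=\frac{F'(\zeta_i)}{F(\zeta_i)}R .$$

Summed over $i$, the first relation says that the total-spin Casimir vanishes, so $R$ is a singlet. Put $\vartheta_{ij}=(\zeta_i+\zeta_j)/(\zeta_i-\zeta_j)$. The two relations and their spin-reversed versions combine into

$$\sum_{j\ne i}\vartheta_{ij}(\sigma_i-\sigma_j)P_{ij}R=2\sum_{k\ne i}\sigma_k\vartheta_{ik}R . \tag{12}$$

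Now split the points into two sets $I$ and $I'$, and define

$$\mathcal Y_I=\sum_{a\in I}\sigma_a\Big[\zeta_a\partial_a+\frac{|I|}4+\frac14\sum_{b\in I\setminus a}\vartheta_{ab}(1-P_{ab})\Big]. \tag{13}$$

We have $\zeta_a\partial_aR=-\frac12\sum_{k:\sigma_k\ne\sigma_a}(\vartheta_{ak}+1)R$. The exchanges inside $I$ can be eliminated by summing Eq. (12) over $i\in I$. The result is

$$\Big[\mathcal Y_I+\frac14\sum_{a\in I,\,j\in I'}\sigma_a(\vartheta_{aj}+1)\Big]R=\frac18\sum_{a\in I,\,j\in I'}\vartheta_{aj}(\sigma_a-\sigma_j)P_{aj}R . \tag{14}$$

This has two consequences. First, the right side is symmetric in $I$ and $I'$, so

$$\mathcal Y_I\mathcal K=\mathcal Y_{I'}\mathcal K,\qquad\mathcal K=R\prod_{a\in I,\,j\in I'}(\zeta_a-\zeta_j)^{1/2}. \tag{15}$$

Second, let $I'$ be the lattice, on which $\sum_{j\ne i}\vartheta_{ij}=0$. Sum Eq. (12) over the sites and use $w_a\partial_a\ln(w_a^N-1)=\frac12\sum_j(\vartheta_{aj}+1)$. This gives

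$$\mathcal Y_w\Psi^{(L)}=\Big(Y-\frac N2S^z\Big)\Psi^{(L)},\qquad Y=-\frac14\sum_{i<j}\vartheta_{ij}(\sigma_i-\sigma_j)P_{ij}, \tag{16}$$

where $Y$ and $\mathbf S$ act on the chain. The operator $Y$ is the Hermitian Yangian generator of the HSM, and it commutes with $H$ [14]. Equation (16) is the finite-chain counterpart of the Yangian action on primary fields found by Bernard, Pasquier and Serban [11].

We next recall the structure of $\mathcal B$, with the scalar product defined by the weight $\prod_{a<b}|w_a-w_b|$ times normalized Haar measure on the torus [10,15]. On $\mathcal B$ the $P_{ab}$ in Eq. (13) act as coordinate exchanges. The bracket then becomes Heckman's operator plus a constant, so $\mathcal Y_w$ is Hermitian. The space splits into orthogonal subspaces $\mathcal B_\lambda$, invariant under $\mathcal Y_w$ and spin rotations. They are spanned by the symmetrized products of spin states with the nonsymmetric Jack polynomials $\mathsf E_\eta$, where $\eta$ runs over rearrangements of $\lambda$. On $\mathcal B_\lambda$ the operator in Eq. (2) has the eigenvalue $(\pi/N)^2\sum_a(y_a-\bar y_a)^2$.

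Each $\mathcal B_\lambda$ is irreducible. Indeed, on the coefficient of the leading monomial $w^\lambda$, the operator $\mathcal Y_w$ acts as

$$\sum_a\sigma_a\Big(\lambda_a+\frac L4\Big)+\frac14\sum_{\lambda_a>\lambda_b}(\sigma_a-\sigma_b)(1-P_{ab}).$$

This is a tensor product of evaluation representations, one for each run of equal parts of $\lambda$. Their strings consist of the numbers $2y_a$, up to a common shift. Such a product is irreducible unless two strings join into a longer one [16]. Here the strings have unit spacing and are separated by gaps of at least 3.

We can now identify all the wavefunctions. By Eq. (16) and the singlet property, $\mathcal H_L$ is invariant under $\mathbf S$ and $Y$. The map $X\mapsto g_X$ carries $\mathbf S$ to $-\mathbf S_w$ and $Y-NS^z/2$ to $\mathcal Y_w$. The state $\Phi_\lambda$ has $S^z=-L/2$, so it is orthogonal to $\mathcal V_{L-2}$, and its image is $\|\Phi_\lambda\|^2p_\lambda|{\uparrow\cdots\uparrow}\rangle$. By irreducibility, the multiplet $\mathcal H_\lambda$ generated from $\Phi_\lambda$ maps onto $\mathcal B_\lambda$. Hence $\mathcal H_L=\bigoplus_\lambda\mathcal H_\lambda$, and $H=E_\lambda$ on $\mathcal H_\lambda$. Comparing Eq. (9) with the eigenvalue above proves Eq. (2).

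The norms follow by pulling the scalar product of $\mathcal B$ back to $\mathcal H_L$. Its Gram operator commutes with $\mathbf S$ and $Y$. The $\Phi_\lambda$ span a weight space and are orthogonal in both products, so they are eigenvectors of this operator. It is therefore constant on each multiplet. The multiplets are thus orthogonal, and

$$\|g_X\|^2=\|\Phi_\lambda\|^2\,\|p_\lambda\|^2\,\langle X|X\rangle\qquad(X\in\mathcal H_\lambda). \tag{17}$$

Let $\Pi_\lambda$ project on $\mathcal H_\lambda$, and normalize $\mathsf E_\eta(1,\dots,1)=1$. Summing $g_Xg_X^\dagger$ over an orthonormal basis gives a multiple of the reproducing kernel of $\mathcal B_\lambda$:

$$\langle\Psi_{\sigma'}(w')|\Pi_\lambda|\Psi_\sigma(w)\rangle=W_\lambda\sum_\eta\pi_\eta\big[\mathsf F_\eta(w)\mathsf F_\eta(w')^\dagger\big]_{\sigma\sigma'},\qquad \mathsf F_\eta=\frac1{L!}\sum_{\tau\in S_L}\mathsf E_\eta(\tau^{-1}w)P_\tau . \tag{18}$$

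The weights $\pi_\eta\propto\|\mathsf E_\eta\|^{-2}$ are positive and sum to one, as the polarized component at $w=w'=(1,\dots,1)$ shows.

For two spinons, put $w_1/w_2=e^{2i\phi}$, $d=\lambda_1-\lambda_2$ and $|\lambda|=\lambda_1+\lambda_2$. In terms of the Legendre polynomial $\mathcal P_d$, the normalized $S^z=0$ states have

$$g_{\uparrow\downarrow}=\sqrt{\frac{W_\lambda}2}\,(w_1w_2)^{|\lambda|/2}\times\begin{cases}\mathcal P_d(\cos\phi)&\text{triplet},\\[2pt] i\sin\phi\,\mathcal P_d'(\cos\phi)/\sqrt{d(d+1)}&\text{singlet, }d\ge1.\end{cases} \tag{19}$$

The first line is the BGL wavefunction. For large $N$ and separation $r$, the two lines tend to $J_0(\delta r)$ and $iJ_1(\delta r)$. The triplet peaks at contact, while the singlet has a node there.

We turn to local operators. Let two auxiliary up spins approach the site $i$. Only configurations with that site down survive, and Eq. (7) gives

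$$\Psi^{(L)}_{\uparrow\uparrow\cdots}(z_i,z_i,w_3,\dots)=(-1)^K\frac N{z_i}\prod_{c>2}(z_i-w_c)^{-1}\,S_i^-\Psi^{(L-2)} .$$

Rotation invariance fixes the other triplet components. Introduce the basis $\mathbf e_x=({\uparrow\uparrow}-{\downarrow\downarrow})/\sqrt2$, $\mathbf e_y=-i({\uparrow\uparrow}+{\downarrow\downarrow})/\sqrt2$, $\mathbf e_z=-({\uparrow\downarrow}+{\downarrow\uparrow})/\sqrt2$. From now on $N$ is even and $\phi=\pi r/N$. Two such contractions give

$$\Psi^{(4)}(z_i,z_i,z_j,z_j)\big|_{\rm triplet\otimes triplet}=\frac{N^2}{2(z_iz_j)^2\sin^2\phi}\sum_{a,b}S_i^aS_j^b\,\Psi^{(0)}\otimes\mathbf e_a\otimes\mathbf e_b . \tag{20}$$

So these operators create zero, two or four spinons. Equation (18) supplies the four-spinon part.

The two-spinon part requires $g^{(4)}_X=\langle X|\Psi^{(4)}\rangle$ for $X\in\mathcal H_2$. In what follows $M=N/2-1$ and $\chi_X=\langle X|\Psi^{(2)}\rangle$. First take $X=\Phi_\lambda$ and $|w_4|<1$. The dual Cauchy identity, applied to Eq. (7), gives

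$$g^{(4)}_{\uparrow\uparrow\uparrow\downarrow}=\frac{(-1)^M(w_4^N-1)}{\prod_{a\le3}(w_a-w_4)}\sum_\nu p_\nu[w]\,\langle\Phi_\lambda|\Phi_\nu\rangle . \tag{21}$$

Here $p_\nu[w]$ is the Jack symmetric function with power sums $\sum_a\sigma_aw_a^k$. The $L=2$ formula for $\Phi_\nu$ is extended to all partitions with $\nu_1\le M$.

Every exponent in $\bar\Phi_\lambda\Phi_\nu$ is still at most $N-2$, and a lattice sum retains only exponents divisible by $N$. The overlap therefore vanishes unless $|\nu|-|\lambda|\in\{0,N,2N,\dots\}$. For $|\nu|=|\lambda|$ it equals $\delta_{\lambda\nu}\|\Phi_\lambda\|^2$. The lowest homogeneous part of Eq. (21) is thus

$$g^-=(-1)^{N/2}\|\Phi_\lambda\|^2\,p_\lambda[w]\Big/\prod_{a\le3}(w_a-w_4),$$

of degree $|\lambda|-3$. All other degrees exceed this by multiples of $N$.

The reflection $\mathcal I:j\mapsto-j$ acts on Eq. (7) as $\mathcal I\Psi^{(L)}(w)=(\prod w_a)^{(N-L)/2}\Psi^{(L)}(1/w)$. It sends $\lambda$ to $\lambda^c=(M-\lambda_2,M-\lambda_1)$, so the highest degree is $|\lambda|-3+N$. There are consequently just two homogeneous parts:

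$$g_X^{(4)}(w)=g_X^-(w)+\Big(\prod_aw_a\Big)^{N/2-2}g^-_{\mathcal IX}(1/w). \tag{22}$$

Since $\mathcal Y_w$ and $\mathbf S_w$ preserve degree, this holds throughout $\mathcal H_\lambda$. The right side of Eq. (16) does not depend on $L$, so the map $\chi_X\mapsto g_X^-$ intertwines $\mathcal Y$ and the auxiliary spin.

Equation (15) provides a second intertwiner. Take $\mathcal K$ with two points $u_1,u_2$ on the unit circle and four points $w_a$ inside it. With $\epsilon$ the antisymmetric spin tensor, define

$$(\mathcal G\chi)(w)=\oint\!\!\oint\frac{du_1\,du_2}{(2\pi i)^2}\,|u_1-u_2|\;\epsilon_{\tau_1\tau_1'}\epsilon_{\tau_2\tau_2'}\,\mathcal K_{\tau_1\tau_2}(u;w)\,\chi_{\tau_1'\tau_2'}(u).$$

Under transposition in this bilinear pairing, both the spin operators and the bracket in Eq. (13) change sign. Hence $\mathcal Y_u$ is symmetric, and $\mathcal G$ intertwines $\mathcal Y$ and the spin. The pole of $\mathcal K$ at $u_1=u_2$ is harmless. It occurs only in the lowest term of the expansion in $w/u$, and that term integrates to zero by homogeneity.

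To compare the two intertwiners, use

$$\mathcal K_{\downarrow\downarrow;\uparrow\uparrow\uparrow\downarrow}=\frac{\prod_{i,a}(1-w_a/u_i)^{-\sigma_a/2}}{u_1u_2\prod_{a\le3}(w_a-w_4)} .$$

The Cauchy identity expands the numerator as $\sum_\nu b_\nu p_\nu[w]p_\nu(1/u)$, with $b_\lambda\|p_\lambda\|^2=(2/\pi)h(y_1)h(y_2)$ [12]. For $X=\Phi_\lambda$ we obtain

$$g_X^-=\frac{(-1)^{N/2}\,\pi}{2h(y_1)h(y_2)}\,\mathcal G\chi_X . \tag{23}$$

Both sides intertwine, so Eq. (23) holds on the whole multiplet, including the singlet.

At the points $(w,w,w',w')$ the kernel becomes rational:

$$\mathcal K_{\uparrow\downarrow;\uparrow\uparrow\downarrow\downarrow}=\frac1{(w-w')^4(u_1-u_2)}+\frac1{(w-w')^3(u_1-w')(u_2-w)} .$$

The $\downarrow\uparrow$ component contributes equally to the integral. Therefore

$$(\mathcal G\chi)_{\uparrow\uparrow\downarrow\downarrow}=-\frac{2}{(w-w')^3}\big\{|w-w'|\,\chi_{\uparrow\downarrow}(w,w')\big\}_+ , \tag{24}$$

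where $\{\cdot\}_+$ keeps the Fourier modes with nonnegative powers of both variables.

The required Fourier series follow from Heine's expansion [17], valid for $0<\phi<\pi$:

$$\mathcal P_d(\cos\phi)=\frac2\pi\sum_{k\ge0}\beta_k\sin n_k\phi,\qquad n_k=d+2k+1,\qquad\beta_k=h(k)\,h(d+k+\tfrac12).$$

Put $\gamma_k=n_k\beta_k$ and $\beta_{-1}=\gamma_{-1}=0$. Then

$$2\sin\phi\,\mathcal P_d=\frac2\pi\sum_k(\beta_k-\beta_{k-1})\cos(d+2k)\phi,\qquad 2\sin^2\!\phi\,\mathcal P_d'=\frac2\pi\sum_k(\gamma_k-\gamma_{k-1})\sin(d+2k)\phi .$$

The projection in Eq. (24) keeps $k\le\lambda_2$, and $h(y_1)h(y_2)=\beta_{\lambda_2}$. We sum by parts and combine Eqs. (11), (19), (20) and (22)–(24). For normalized states, and up to a phase depending only on $X$, this gives the exact finite-chain form factor

$$\langle X|S_i^-S_j^+|0\rangle=e^{2\pi i(|\lambda|+1)x/N}\sqrt{\frac{W_\lambda}{Z_2}}\;\frac{a_\lambda-(-1)^ra_{\lambda^c}}{2N\sin\phi}, \tag{25}$$

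$$\begin{aligned}
a^t_\lambda&=\cos|\lambda|\phi+2\sin\phi\sum_{k<\lambda_2}\frac{\beta_k}{\beta_{\lambda_2}}\sin n_k\phi,\\
a^s_\lambda&=\frac1{\sqrt{d(d+1)}}\Big[(|\lambda|+1)\sin|\lambda|\phi-2\sin\phi\sum_{k<\lambda_2}\frac{\gamma_k}{\beta_{\lambda_2}}\cos n_k\phi\Big].
\end{aligned}\tag{26}$$

For the singlet, $\langle X|D|0\rangle$ is $3/2$ times Eq. (25). For the triplet, $i\langle X|V|0\rangle$ equals Eq. (25). As a check, take $N=4$, where there are no four-spinon singlets or triplets. Summing the squared form factors for $r=1$ gives $\langle D^2\rangle=3/16$ and $\langle V^2\rangle=5/24$, the values obtained directly from the ground state.

We now take the thermodynamic limit, with $q_a=2\pi y_a/N$. The function $h(y)$ is asymptotic to $y^{-1/2}$ and bounded by a multiple of $(1+y)^{-1/2}$. By dominated convergence, the probabilities $W_\lambda/Z_L$ tend to $\rho_L$. The excitation energy tends to $\sum\varepsilon(q_a)$. For $0<\delta<\kappa$, the expressions (26) are Riemann sums converging to $A^t$ and $A^s$.

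These expressions are also uniformly bounded. The ratio $\beta_k/\beta_{k-1}=(2k-1)(d+k)/[k(2d+2k+1)]$ shows that $\gamma_k$ is nonincreasing, and by induction

$$\sum_{k\le m}\gamma_k=(2m+1)(d+m+1)\beta_m,\qquad\sum_{k\le m}(\gamma_k-\gamma_m)=m\,d\,\beta_m .$$

The first sum gives $|a^t|\le1+\pi^2r^2$. In $a^s$, subtract $\gamma_{\lambda_2}$ from each $\gamma_k$, which replaces $\sin|\lambda|\phi$ by $\sin d\phi$. The second sum then gives $|a^s|\le2\pi r$. This proves the two-spinon terms of Eq. (4).

For the four-spinon terms we use the standard scaling limit of $\mathsf E_\eta$ [18]. These polynomials have nonnegative coefficients [19], so $\mathsf E_\eta(e^{2\pi ix/N})$ is the Fourier transform of a probability measure on $[0,\pi]^L$. The family is therefore bounded and normal. If $2\pi\eta/N\to q$, the rescaled Cherednik equations show that every limit obeys

$$\Big[\partial_a+\frac12\sum_{b\ne a}\frac{1-K_{ab}}{x_a-x_b}\Big]\mathsf E(x,q)=iq_a\mathsf E(x,q),\qquad\mathsf E(0,q)=1,$$

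where $K_{ab}$ exchanges coordinates. The unique analytic solution is the Dunkl kernel, which is invariant under simultaneous permutations of $x$ and $q$. Reordering $q$ thus multiplies the limit of $\mathsf F_\eta$ on the right by a spin permutation. The product $\mathsf F\mathsf F^\dagger$ is unchanged, so the weights $\pi_\eta$ drop out of Eq. (18).

At the positions $(i,i,j,j)$ the kernel depends only on which pair $A$ of momenta is assigned to site $i$. Write it as $e^{ix\sum q_a}f_A(r)$. Multiplying the Dunkl equations by $x_a$ and summing gives

$$r\frac{df_A}{dr}=irk_Af_A-\frac12\sum_{|A'\cap A|=1}(f_A-f_{A'}),\qquad f_A(0)=1,$$

with $k_A=\sum_{a\in A}q_a-\frac12\sum_aq_a$. The last sum is a nonnegative graph Laplacian, so the power-series solution is unique. Set $f_A=c_m+is_m$ for $A=\{1,m+1\}$, and $f_A=c_m-is_m$ for its complement. Then

$$r\frac{dc_m}{dr}=-rk_ms_m-3(c_m-\bar c),\qquad r\frac{ds_m}{dr}=rk_mc_m-2s_m . \tag{27}$$

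The functions (6) solve this system. The second equation is the identity $uj_1'(u)+2j_1(u)=uj_0(u)$. The first is the divergence theorem on $S^2$ for the field $j_0(r\Lambda)\nabla(n_m^2/2)$, since

$$\tfrac12\nabla^2n_m^2=1-3n_m^2,\qquad\tfrac12\nabla n_m^2\cdot\nabla\Lambda=n_m^2(k_m^2-\Lambda^2)/\Lambda .$$

By Eqs. (11), (18) and (20), the four-spinon term for $O=\sum t_{ab}S_i^aS_j^b$ is therefore $G\,[v\,v'^\dagger]_4$, where

$$v=\frac1{12}\sum_Af_A\sum_{a,b}t_{ab}\,\langle\mathbf e_a|_A\langle\mathbf e_b|_{A^c}.$$

For $T$ this is $\bar c\,\langle{\uparrow\uparrow\uparrow\uparrow}|$. For $D$ it is $\frac16\sum_mc_m\langle\mathbf d_m|$, where the three singlets $\mathbf d_m$ have squared norm 3 and sum to zero. For $V$ it is $\frac i6\sum_ms_m\langle\mathbf u_m|$, where the three $\mathbf u_m$ are orthogonal and have squared norm 2. These give the coefficients $1$, $1/8$ and $1/18$, and complete the proof of Eq. (4).

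Finally we examine the spin-exchange structure factor, defined for $r=r'=1$ by $C_D=\int\frac{dQ}{2\pi}\,d\omega\,e^{iQ(x-x')-i\omega t}S_D(Q,\omega)$. Let

$$\omega_-=\tfrac J2Q(\pi-Q),\qquad\omega_+=\tfrac J2(2\pi-Q)(Q-\pi),\qquad\omega_u=\tfrac J4Q(2\pi-Q).$$

The normalization of $\rho_2$ is $1/4\pi$. Changing variables in Eq. (3) gives the two-spinon part

$$S_D^{(2)}(Q,\omega)=\frac{9\,(B^s)^2}{4\sqrt{(\omega-\omega_-)(\omega-\omega_+)}},\qquad\max\omega_\pm<\omega<\omega_u, \tag{28}$$

with $\kappa=Q/2$ and $\delta^2=(\omega_u-\omega)/J$. The single-spin structure factor [3] has the same denominator and a constant numerator.

With $\tau^2=\kappa^2-\delta^2$, the integral in $A^s$ equals $\int_0^\tau\cos\sqrt{u^2+\delta^2}\,du$. It is at most $(\tau/\kappa)\sin\kappa$, because $\kappa u/\tau\le\sqrt{u^2+\delta^2}\le\pi$. Hence

$$B^s\ge\frac{\delta\sin\kappa}{2\kappa(\pi-\kappa)}>0 .$$

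So Eq. (28) has an inverse square-root lower edge for every $Q\in(0,2\pi)$ other than $\pi$, where the divergence is $1/\omega$. The four-spinon term is nonnegative and cannot cancel it. At the upper edge, $\delta A^s$ is analytic in $\delta^2$ and vanishes at $\delta=0$. Equation (28) therefore goes to zero linearly there, whereas the single-spin structure factor ends in a step.

The contact peak found by BGL is thus a property of the triplet channel, and in the singlet channel it is replaced by a node. The threshold divergence occurs in both channels. It comes from the one-spinon factor $[q(\pi-q)]^{-1/2}$ in Eq. (3), in agreement with the objection of Ref. [5]. The two channels differ instead at the upper edge, where the spinons have equal momenta. For operators on $n\ge3$ sites, Eq. (18) still gives the $2n$-spinon contribution; we have not computed the lower ones.

---

[1] F. D. M. Haldane, Phys. Rev. Lett. **60**, 635 (1988); B. S. Shastry, *ibid.* **60**, 639 (1988).

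[2] F. D. M. Haldane, Phys. Rev. Lett. **66**, 1529 (1991).

[3] F. D. M. Haldane and M. R. Zirnbauer, Phys. Rev. Lett. **71**, 4055 (1993).

[4] B. A. Bernevig, D. Giuliano and R. B. Laughlin, Phys. Rev. Lett. **86**, 3392 (2001); Phys. Rev. B **64**, 024425 (2001).

[5] M. Greiter and D. Schuricht, Phys. Rev. B **71**, 224424 (2005); F. H. L. Essler, *ibid.* **51**, 13357 (1995).

[6] T. Yamamoto, Y. Saiga, M. Arikawa and Y. Kuramoto, cond-mat/9912244; J. C. Talstra and F. D. M. Haldane, cond-mat/9405043; M. Arikawa and Y. Saiga, cond-mat/0607444.

[7] Y. Jiang, J. Lamers and Y. Miao, arXiv:2606.20168.

[8] A. Klauser, J. Mossel, J.-S. Caux and J. van den Brink, arXiv:1101.2356; A. Klauser, J. Mossel and J.-S. Caux, arXiv:1201.0867.

[9] J. I. Cirac and G. Sierra, Phys. Rev. B **81**, 104431 (2010); B. Herwerth, G. Sierra, H.-H. Tu and A. E. B. Nielsen, arXiv:1501.07557.

[10] D. Bernard, M. Gaudin, F. D. M. Haldane and V. Pasquier, J. Phys. A **26**, 5219 (1993).

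[11] D. Bernard, V. Pasquier and D. Serban, hep-th/9404050; see also P. Bouwknegt, A. W. W. Ludwig and K. Schoutens, Phys. Lett. B **338**, 448 (1994).

[12] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed. (Oxford, 1995), Sec. VI.10.

[13] P. J. Forrester, *Log-Gases and Random Matrices* (Princeton, 2010), Ch. 4.

[14] F. D. M. Haldane, Z. N. C. Ha, J. C. Talstra, D. Bernard and V. Pasquier, Phys. Rev. Lett. **69**, 2021 (1992).

[15] K. Takemura and D. Uglov, solv-int/9611006; G. J. Heckman, Invent. Math. **103**, 341 (1991).

[16] V. Chari and A. Pressley, Enseign. Math. **36**, 267 (1990).

[17] G. Szegő, *Orthogonal Polynomials* (AMS, 1975), Sec. 4.9.

[18] M. Rösler and M. Voit, Int. Math. Res. Not. **2004**, 3379; for uniqueness of the Dunkl kernel see E. M. Opdam, Compositio Math. **85**, 333 (1993).

[19] F. Knop and S. Sahi, Invent. Math. **128**, 9 (1997).
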